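# Deciding Polynomial Time in the Simply Typed Bang Calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tight typings for the Bang calculus give the exact number of steps taken by one term. This paper studies the number of steps taken by a *program*, as a function of its input.

We prove a dichotomy for simply typed programs of arbitrary order on Church-encoded words and trees. The worst-case running time is either $\Theta(n^k)$ for an integer $k$, or at least exponential. One can decide which case holds and compute $k$. In the polynomial case one can also construct a weighted tree automaton giving the exact number of steps on every input. The same results hold for the simply typed Call-by-Name and Call-by-Value $\lambda$-calculi, and for the output size of higher-order tree transducers. Finally, equality of exact costs is decidable as soon as one of the two programs is polynomial, and undecidable in general.

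## 1. Introduction

**Exact Measures.** The Bang calculus [12] is a compact form of Call-by-Push-Value [18] into which both Call-by-Name (CBN) and Call-by-Value (CBV) embed. Bucciarelli, Kesner, Ríos and Viso [8] gave it an operational semantics in which all reductions of a term to normal form have the same length. Building on [9, 1], they also gave a non-idempotent type system whose tight derivations display this length. Such a derivation describes a single run. Resource analysis asks how the length grows with the input, and above all whether it grows polynomially.

**Simple Types.** For untyped programs this question is undecidable. Simply typed programs always terminate, but the general bounds on their running time are towers of exponentials [22, 4], which say little about a given program. Disciplines such as light linear logic [16] guarantee polynomial time, but accept only some of the programs that have this property.

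**Growth Rates.** Complete analyses exist for first-order devices. Polynomial growth is decidable for weighted automata on words [24] and trees [15], and for an abstract language of bounded loops [5]. The degree of a polyregular function is computable [7]. For macro tree transducers one can decide linear size increase [14], even for compositions [13], and polynomial growth of the output height [15]. At arbitrary order, the closest results decide *boundedness* [10, 19] or provide pumping arguments [3].

### 1.1. Contributions and Related Works

**The Dichotomy.** We show that polynomial running time is a decidable property of simply typed programs, with no restriction on order, linearity or safety (Theorem 5.5 and Corollary 5.6). The exponent is a computable integer. Rates such as $n\log n$, $n^{3/2}$ or $2^{\sqrt n}$ never occur. To our knowledge, no such procedure was available at arbitrary order, for either running time or output size.

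**The Method.** Non-idempotent types count the uses of an argument, and this count is unbounded even in linear-time programs. We count only multiplications by numbers larger than $1$, by expanding every positive number around $1$. This assigns a *degree* to each run. If the degree is unbounded, it grows linearly and the cost is exponential. If it is bounded, first-order functions can be replaced by finitely many Taylor coefficients. The order of the program then drops by one, and the test is repeated.

Several ingredients have precedents. Interpreting terms by exact cost functionals goes back to de Vrijer [23]. Lowering the order goes back to Damm [11], and was developed for unsafe terms in [2, 10, 17]. Lemma 5.1 adapts the restriction to a single branch used in [10]. The markers of Sec. 4 are related to those of Parys [19] and to nested forward differentiation [21]. The new ingredients are the degree test and an order reduction that is exact at every degree and uses no subtraction.

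**The Limits.** Equality of exact costs is decidable for polynomial programs, but not in general (Sec. 7). The negative result adapts the zero test of Boiret, Piórkowski and Schmude [6].

**Road-map.** Sec. 2 presents the calculus and its exact cost. Sec. 3 introduces register programs, and Sec. 4 lowers their order. Sec. 5 proves the dichotomy, and Sec. 6 transfers it to CBN, CBV and transducers. Sec. 7 compares exact costs, and Sec. 8 concludes.

## 2. The Simply Typed Bang Calculus

We use the terms and the reduction of [8], with the following types.

$$
\begin{array}{rrcl}
\textbf{(Terms)} & t,u &::=& x \mid t\,u \mid \lambda x.t \mid {!t} \mid \mathrm{der}\,t \mid t[x\backslash u]\\
\textbf{(List Contexts)} & \mathtt L &::=& \Box \mid \mathtt L[x\backslash t]\\
\textbf{(Types)} & A,B &::=& o \mid {!A} \mid {!A}\to B
\end{array}
$$

*Weak reduction* applies the following capture-avoiding rules anywhere except under a $!$.

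$$
\mathtt L\langle\lambda x.t\rangle\,u\mapsto_{\mathtt{dB}}\mathtt L\langle t[x\backslash u]\rangle
\qquad
t[x\backslash \mathtt L\langle !u\rangle]\mapsto_{\mathtt{s!}}\mathtt L\langle t\{x\backslash u\}\rangle
\qquad
\mathrm{der}\,\mathtt L\langle !t\rangle\mapsto_{\mathtt{d!}}\mathtt L\langle t\rangle
$$

The typing rules are:

$$
\frac{}{\Gamma,x:A\vdash x:A}\qquad
\frac{\Gamma\vdash t:A}{\Gamma\vdash {!t}:{!A}}\qquad
\frac{\Gamma\vdash t:{!A}}{\Gamma\vdash \mathrm{der}\,t:A}\qquad
\frac{\Gamma,x:A\vdash t:B}{\Gamma\vdash\lambda x.t:{!A}\to B}
$$

$$
\frac{\Gamma\vdash t:{!A}\to B\quad\Gamma\vdash u:{!A}}{\Gamma\vdash t\,u:B}\qquad
\frac{\Gamma,x:A\vdash t:B\quad\Gamma\vdash u:{!A}}{\Gamma\vdash t[x\backslash u]:B}
$$

As usual, substitution and reduction preserve types.

**Programs.** Inputs are finite trees $w$ over a finite ranked alphabet $\Sigma$ containing a letter of rank $0$. Words are a special case. We write $|w|$ for the number of nodes. For a numerical function $F$ on trees, its *worst case* is
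$$\widehat F(n)=\max\{F(w): |w|\le n\}.$$

**Definition 2.1.** A *Bang program* consists of:

- an environment $\Gamma$ and a type $A$;
- for each letter $a$ of rank $r$, a term $E_a$ with $\Gamma,z_1:A,\dots,z_r:A\vdash E_a:A$;
- a typed context $\mathtt C$ whose hole has type $A$ in $\Gamma$, and which may bind the variables of $\Gamma$.

Its *instance* on $w$ is $\mathtt C\langle\mathsf{enc}(w)\rangle$, where
$$\mathsf{enc}(a(w_1,\dots,w_r))=E_a\{z_1\backslash\mathsf{enc}(w_1),\dots,z_r\backslash\mathsf{enc}(w_r)\}.$$

A term $P$ applied to a Church encoding is the case $E_a=f_a\,!z_1\cdots{!z_r}$ and $\mathtt C=P\,!(\lambda\bar f.\Box)$.

**Example 2.2.** Let $\mathtt s$ be a unary letter and $\mathtt z$ a leaf. Take $A={!o}\to o$, $\mathtt C=\Box\,!v$ and $E_{\mathtt s}=\lambda x.\,z_1\,!(z_1\,!x)$. If $E_{\mathtt z}=\lambda x.x$, the instance on $\mathtt s^n(\mathtt z)$ takes $2^{n+2}-2$ steps. If $E_{\mathtt z}=\lambda x.v$, it takes $2n+2$ steps.

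**Costs.** Fix weights $c_{\mathtt{dB}},c_{\mathtt{s!}},c_{\mathtt{d!}}\in\mathbb N$. The *cost* of a reduction is the sum of the weights of its steps. The weights $(1,1,1)$ give its length, while $(1,0,0)$ and $(0,1,1)$ give the two step counters of the tight system of [8].

We interpret types as follows:
$$
[\![o]\!]=\mathbb N,\qquad
[\![!A]\!]=\mathbb N\times\mathbb N\times[\![A]\!],\qquad
[\![!A\to B]\!]=\mathbb N\times(\mathbb N\times[\![A]\!]\to[\![B]\!]).
$$
In a triple $(b,n,a)$ or a pair $(b,f)$, the flag $b$ is $1$ for a bang or an abstraction, and $0$ for a neutral term. The number $n$ is the cost of reaching the normal form. Each type has an action $\oplus$ of $\mathbb N$, a neutral element $\nu$ and a norm $\|\cdot\|$:

$$
\begin{array}{lll}
m\oplus n=m+n & \nu_o=0 & \|n\|=n\\
m\oplus(b,n,a)=(b,m+n,a) & \nu_{!A}=(0,0,\nu_A) & \|(b,n,a)\|=n\\
m\oplus(b,f)=(b,\ z\mapsto m\oplus f(z))\quad & \nu_{!A\to B}=(0,\ z\mapsto\nu_B)\quad & \|(b,f)\|=\|f(0,\nu_A)\|
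\end{array}
$$

Note that $\|m\oplus v\|=m+\|v\|$. Terms are interpreted as follows, where $(b,n,a)=[\![u]\!]_\rho$ in the last three clauses and $(b',f)=[\![t]\!]_\rho$ in the last one.

$$
\begin{aligned}
[\![x]\!]_\rho&=\rho(x)\\
[\![!t]\!]_\rho&=(1,0,[\![t]\!]_\rho)\\
[\![\lambda x.t]\!]_\rho&=\big(1,\ (b,a)\mapsto b\,c_{\mathtt{s!}}\oplus[\![t]\!]_{\rho[x\mapsto a]}\big)\\
[\![\mathrm{der}\,u]\!]_\rho&=(n+b\,c_{\mathtt{d!}})\oplus a\\
[\![t[x\backslash u]]\!]_\rho&=(n+b\,c_{\mathtt{s!}})\oplus[\![t]\!]_{\rho[x\mapsto a]}\\
[\![t\,u]\!]_\rho&=(n+b'c_{\mathtt{dB}})\oplus f(b,a)
\end{aligned}
$$

We also write $\nu$ for the environment sending each variable to the neutral element of its type.

**Proposition 2.3 (Exact Cost).** *Weak reduction terminates on typed terms. Every reduction from a typed term $t$ to normal form has cost $\|[\![t]\!]_\nu\|$.*

*Proof.* Substitution is interpreted by updating the environment. Given $\mathtt L$ and $\rho$, there are $m$ and $\rho'$ such that $[\![\mathtt L\langle s\rangle]\!]_\rho=m\oplus[\![s]\!]_{\rho'}$ for all $s$, and $\rho'$ changes only the variables bound by $\mathtt L$. Hence, with $[\![u]\!]_\rho=(b,n,a)$ in the first line,

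$$
\begin{aligned}
[\![\mathtt L\langle\lambda x.t\rangle u]\!]_\rho&=(c_{\mathtt{dB}}+m+n+b\,c_{\mathtt{s!}})\oplus[\![t]\!]_{\rho'[x\mapsto a]}=c_{\mathtt{dB}}\oplus[\![\mathtt L\langle t[x\backslash u]\rangle]\!]_\rho,\\
[\![t[x\backslash\mathtt L\langle !u\rangle]]\!]_\rho&=(c_{\mathtt{s!}}+m)\oplus[\![t]\!]_{\rho[x\mapsto[\![u]\!]_{\rho'}]}=c_{\mathtt{s!}}\oplus[\![\mathtt L\langle t\{x\backslash u\}\rangle]\!]_\rho,\\
[\![\mathrm{der}\,\mathtt L\langle !t\rangle]\!]_\rho&=(c_{\mathtt{d!}}+m)\oplus[\![t]\!]_{\rho'}=c_{\mathtt{d!}}\oplus[\![\mathtt L\langle t\rangle]\!]_\rho.
\end{aligned}
$$

Every clause other than that of $!$ commutes with $\oplus$ in each subterm. So a weak step of weight $c$ decreases the norm by exactly $c$. The weights $(1,1,1)$ give termination.

It remains to treat a typed normal form $t$. We show by induction that $\|[\![t]\!]_\nu\|=0$, and that $[\![t]\!]_\nu$ is the neutral element unless $t$ has the form $\mathtt L\langle\lambda x.s\rangle$ or $\mathtt L\langle !s\rangle$.

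- Variables and bangs are immediate. Abstractions follow from the i.h.
- In $\mathrm{der}\,u$ and $s[x\backslash u]$, typing and normality exclude both forms for $u$. So $u$ denotes the neutral element. The two terms therefore denote the neutral element and $[\![s]\!]_\nu$, respectively.
- In $s\,u$, the term $s$ denotes the neutral element for the same reason, and $u$ has norm $0$. So $s\,u$ denotes the neutral element. ∎

The *cost function* of a Bang program sends $w$ to the cost of normalising its instance on $w$.

## 3. Register Programs

The rest of the argument takes place in the ordinary simply typed $\lambda$-calculus, with one ground type $o$ and finite products. Orders are given by
$$\mathrm{ord}(o)=0,\qquad \mathrm{ord}(\sigma\times\tau)=\max(\mathrm{ord}\,\sigma,\mathrm{ord}\,\tau),\qquad \mathrm{ord}(\sigma\to\tau)=\max(\mathrm{ord}\,\sigma+1,\mathrm{ord}\,\tau).$$
We write $[m]=\{1,\dots,m\}$. The letter $R$ denotes a commutative semiring. We use $\mathbb N$, the tropical semiring $\mathbb T=(\mathbb N\cup\{-\infty\},\max,+)$, and polynomials over them.

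A *register algebra* over $R$ has a carrier $Q\times R^D$, where $Q$ is a finite set of *controls* and $D$ a finite set of *registers*. It has finitely many operations. An operation of arity $m$ is given by a map $Q^m\to Q$ and, for each $\bar q\in Q^m$ and $j\in D$, a polynomial over $R$ in the registers of the arguments. When the arguments have controls $\bar q$, this polynomial gives register $j$ of the result.

**Definition 3.1.** A *register program of order $\ell$* consists of a register algebra, a *state type* $\tau$ of order at most $\ell$, and closed terms
$$f_a:\tau^r\to\tau\quad(a\in\Sigma\text{ of rank }r),\qquad \mathsf{out}:\tau\to o,$$
which may use the operations as constants. The state of $a(w_1,\dots,w_r)$ is $f_a$ applied to the states of the $w_i$. The *result* on $w$ is $\mathsf{out}$ applied to the state of $w$. The program *computes* the content of a designated register of the result.

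At order $0$ we may normalise the terms and merge the ground components of the state. The state is then a control together with a vector of registers, and each letter acts by a single operation.

**Lemma 3.2.** *The cost function of a Bang program is computed by a register program over $\mathbb N$, which can be constructed effectively.*

*Proof.* Take one control, one register and the operations $0,1,+,\times$. The sets $[\![A]\!]$ are simple types over $\mathbb N$. The maps $\oplus$, $\nu$, $\|\cdot\|$ and all the semantic clauses are $\lambda$-definable. Let the state of $w$ be the function $\rho\mapsto[\![\mathsf{enc}(w)]\!]_\rho$. It is a definable function of the states of the children. By compositionality and Proposition 2.3, the cost is a definable function of this state. ∎

We shall often run the same terms on different register contents.

**Lemma 3.3 (Change of Registers).** *Write the polynomials of a program over $R$ as expressions in finitely many constants and the two semiring operations. Suppose that these symbols have a second interpretation in a one-register algebra $\Pi\times R'$, whose controls we call statuses. Suppose that the two interpretations of each symbol preserve a relation between $R$ and $\Pi\times R'$.*

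*Then there is a program over $R'$ of the same order whose output, together with a status read from its control, is related to the original output on every input.*

*Proof.* Use the controls $Q\times\Pi^D$, and evaluate each expression in the second interpretation. Relate two ground values if they have the same $Q$-component and their registers are pairwise related. All operations preserve this relation. By the basic lemma of logical relations, so do all closed terms. ∎

A program over $R[\varepsilon]$ is *constant-free* if its polynomials, viewed as polynomials over $R$ in $\varepsilon$ and the argument registers, have no constant term. We write $q_w$ for the control of its result, $p_w\in R[\varepsilon]$ for its output, and $[\varepsilon^s]p_w$ for the coefficient of $\varepsilon^s$.

## 4. Lowering the Order

Fix a constant-free program of order $\ell\ge1$ and an integer $d\ge1$. We compute the first $d$ coefficients of its output by a program of order $\ell-1$.

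A first-order function will be replaced by a table of its derivatives. The difficulty is that a function may mention ground variables bound further out, and the number of such variables in scope is unbounded during evaluation. However, a derivative of order at most $d$ involves at most $d$ of them. We therefore use $d$ reusable *markers*, and let every value record what happens when some of its markers are withdrawn.

**Preparation.** Regard $\varepsilon$ as register $j_0$ of a free variable $e:o$, and pass $e$ as an extra argument to every operation. The operations are now polynomials over $R$ without constant term.

Every type is definably isomorphic to a finite product of *sorted* types
$$\sigma=\sigma_1\to\dots\to\sigma_r\to o^m\to o,$$
where the $\sigma_i$ are sorted and different from $o$. This isomorphism preserves the order. We may thus assume that the state has sorted components, and that the program consists of $\eta$-long normal terms without products:

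$$
\textbf{(Terms)}\quad t::=\lambda\bar x\bar y.\,b
\qquad\qquad
\textbf{(Bodies)}\quad b::=g\,b_1\cdots b_m\mid x\,t_1\cdots t_r\,b_1\cdots b_m .
$$

Here $\bar x$ are the non-ground parameters, $\bar y$ are the ground ones, $g$ is an operation, and the head $x$ is any variable. Each letter has one term per state component. Its free variables are $e$ and variables standing for the state components of the children. Similarly, $\mathsf{out}$ is a body.

**Jets.** Let $\mathbb J$ be the semiring of formal sums $u=\sum_{S\subseteq[d]}u_S\,\eta_S$ with $u_S\in R$. The product $\eta_S\eta_{S'}$ is $\eta_{S\cup S'}$ if $S$ and $S'$ are disjoint, and $0$ otherwise. We call $1,\dots,d$ markers, and write $\eta_i$ for $\eta_{\{i\}}$.

A partial map $\pi$ from markers to variables $\bar z$ defines the assignment $\bar z[\pi]$, which gives $z$ the value $\sum_{\pi(i)=z}\eta_i$. We write $\pi|\alpha$ for the restriction of $\pi$ to $\alpha\subseteq[d]$, and $U^c$ for $[d]\setminus U$.

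**Lemma 4.1 (Chain Rule).** *Let $p(\bar z,\bar y)$ be a polynomial over $R$, where $\bar y=(y_\xi)_{\xi\in\Xi}$. Let $u_\xi\in\mathbb J$ satisfy $(u_\xi)_\emptyset=0$. Then*
$$
p(\bar z[\pi],\bar u)_S=\sum_{S_0,\mathcal B,\xi}\ p\big(\bar z[\pi|U^c],\bar y[\mu]\big)_{S_0\cup U}\ \prod_{B\in\mathcal B}(u_{\xi(B)})_B. \tag{1}
$$
*The sum ranges over subsets $S_0\subseteq S$, partitions $\mathcal B$ of $S\setminus S_0$ into nonempty blocks, and labellings $\xi:\mathcal B\to\Xi$. In each summand, $U=\{\min B:B\in\mathcal B\}$, and $\mu$ is the map with domain $U$ sending $\min B$ to $\xi(B)$.*

*Proof.* By linearity, assume $p=M(\bar z)\prod_\xi y_\xi^{n_\xi}$ with $M$ a monomial. The left-hand side sums over all ways of distributing $S$ among the factors. Let $S_0$ be the part given to $M$. Each factor $y_\xi$ must receive a nonempty part, so these parts form a labelled partition of $S\setminus S_0$.

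A labelled partition arises $\prod_\xi n_\xi!$ times if it has exactly $n_\xi$ blocks with label $\xi$, for each $\xi$. Otherwise it does not arise. In both cases this multiplicity is the coefficient of $\eta_U$ in $\prod_\xi y_\xi^{n_\xi}$ evaluated at $\bar y[\mu]$.

Since $S_0$ is disjoint from $U$, we have $M(\bar z[\pi])_{S_0}=M(\bar z[\pi|U^c])_{S_0}$. Finally, $\bar z[\pi|U^c]$ uses only markers outside $U$, and $\bar y[\mu]$ only markers in $U$. So the product of these two coefficients is the first factor in (1). ∎

**The Translation.** The new algebra has carrier $Q\times\mathbb J^D$. It is a register algebra over $R$, with registers $D\times2^{[d]}$. It contains the old operations, evaluated in $\mathbb J$, and the constants and operations introduced below.

An *index of arity $m$* is a pair $\iota=(\bar q,\mu)$, where $\bar q\in Q^m$ and $\mu$ is a partial map from $[d]$ to $[m]\times D$. For a sorted type $\sigma$ as above, put
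$$
\sigma^\circ=\prod_{\alpha\subseteq[d],\ \iota}\big(\sigma_1^\circ\to\dots\to\sigma_r^\circ\to o\big),
$$
where $\iota$ ranges over the indices of arity $m$. The ground arguments have disappeared, so $\mathrm{ord}(\sigma^\circ)=\max(\mathrm{ord}(\sigma)-1,0)$. We need three constructions.

- *Masking.* For $v$ of type $\sigma^\circ$ and $\beta\subseteq[d]$, define $v|\beta$ by $(v|\beta)_{\alpha,\iota}=v_{\alpha\cap\beta,\iota}$. Environments are masked pointwise.
- *Generic arguments.* For $\iota=(\bar q,\mu)$ and $l\in[m]$, the value $\mathsf{gen}_l(\iota)$ has type $o^\circ$. Its $\alpha$-component is the constant with control $q_l$ whose register $j$ holds $\sum\{\eta_i: i\in\alpha,\ \mu(i)=(l,j)\}$.
- *Application.* The operation $\mathsf{app}_m$ takes a table $(T_\iota)_\iota$ of ground values and $m$ further ground values, whose controls we call $\bar q$. The control of its result is that of $T_{(\bar q,\emptyset)}$. Register $j$ of its result is given by the right-hand side of (1), with $\Xi=[m]\times D$. There, $\bar u$ lists the registers of the $m$ arguments, and register $j$ of $T_{(\bar q,\mu)}$ replaces $p(\bar z[\pi|U^c],\bar y[\mu])$.

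Let $\rho$ assign a value of type $\sigma^\circ$ to each free variable of type $\sigma$. The translation of a term of type $\sigma$ has type $\sigma^\circ$, and that of a body has type $o$:

$$
\begin{aligned}
\mathsf{tr}(\lambda\bar x\bar y.b,\rho)_{\alpha,\iota}&=\lambda\bar v.\ \mathsf{tr}\big(b,\ (\rho|\alpha)[\bar x\mapsto\bar v,\ y_l\mapsto\mathsf{gen}_l(\iota)]\big),\\
\mathsf{tr}(g\,\bar b,\rho)&=g\big(\mathsf{tr}(\bar b,\rho)\big),\\
\mathsf{tr}(x\,\bar t\,\bar b,\rho)&=\mathsf{app}_m\big((T_\iota)_\iota,\ \mathsf{tr}(\bar b,\rho)\big).
\end{aligned}
$$

In the last clause, for $\iota=(\bar q,\mu)$ and $U=\mathrm{dom}\,\mu$,
$$T_\iota=\rho(x)_{U^c,\iota}\big(\mathsf{tr}(\bar t,\rho)|U^c\big).$$
All index sets are finite, so these clauses define simply typed terms over the new algebra.

**Correctness.** A *world* $W=(Z,\kappa,\pi)$ consists of a finite set $Z$ of ground variables, controls $\kappa:Z\to Q$, and a partial map $\pi$ from $[d]$ to $Z\times D$.

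Let $b$ be any ground term over the old operations with free variables in $Z$. Its normal form is a first-order term. Once $\kappa$ is fixed, $b$ therefore has a fixed control, and its registers are polynomials in $Z\times D$ without constant term. Evaluating them at $\bar z[\pi]$ gives a value $\mathsf{jet}_W(b)\in Q\times\mathbb J^D$.

We use three pieces of notation for worlds.

- $W|\alpha$ is $(Z,\kappa,\pi|\alpha)$.
- $W\le W'$ means that $W'$ is obtained from $W$ by adding variables and assigning some unused markers to their registers.
- If no marker of $\iota=(\bar q,\mu)$ is used in $W$, then $W+\iota$ adds fresh variables $\bar y$ with controls $\bar q$ and markers $\mu$.

Define $t\lhd_W v$ by induction on the sorted type of $t$, for $t$ with free variables in $Z$. It holds if
$$
v_{\alpha,\iota}(v_1,\dots,v_r)=\mathsf{jet}_{W'+\iota}(t\,t_1\cdots t_r\,\bar y) \tag{2}
$$
for all $\alpha$, all $W'\ge W|\alpha$, all arguments with $t_i\lhd_{W'}v_i$, and all $\iota$ whose markers are unused in $W'$.

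Two properties follow directly from the definition:

- **(M)** If $t\lhd_Wv$, then $t\lhd_{W|\beta}v|\beta$.
- **(E)** If $t\lhd_Wv$ and $W\le W'$, then $t\lhd_{W'}v$.

**Lemma 4.2 (Substitution).** *Let $\theta$ be a substitution with $\theta(x)\lhd_W\rho(x)$ for all free variables $x$. Then $t\theta\lhd_W\mathsf{tr}(t,\rho)$ for terms, and $\mathsf{jet}_W(b\theta)=\mathsf{tr}(b,\rho)$ for bodies.*

*Proof.* By simultaneous induction.

- *Case $\lambda\bar x\bar y.b$.* Take $\alpha$, $W'$, $t_i$, $v_i$ and $\iota$ as in (2), and let $W''=W'+\iota$. By (M) and (E), $\theta$ is related to $\rho|\alpha$ at $W''$. By (E), $t_i\lhd_{W''}v_i$. By the definition of generic arguments, $y_l\lhd_{W''}\mathsf{gen}_l(\iota)$. The i.h. for $b$ at $W''$ is exactly (2).

- *Case $g\,\bar b$.* Immediate from the i.h.

- *Case $x\,\bar t\,\bar b$.* By the i.h., $\mathsf{tr}(\bar b,\rho)=\mathsf{jet}_W(\bar b\theta)$. Let $\bar q$ be the controls of these values. Their registers have coefficient $0$ at $\eta_\emptyset$.

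  Take $\iota=(\bar q,\mu)$ with $U=\mathrm{dom}\,\mu$. By the i.h. and (M), the terms $\bar t\theta$ are related to $\mathsf{tr}(\bar t,\rho)|U^c$ at $W|U^c$. Applying (2) to $\theta(x)$, with $\alpha=U^c$ and $W'=W|U^c$, gives
  $$T_\iota=\mathsf{jet}_{(W|U^c)+\iota}\big(\theta(x)\,(\bar t\theta)\,\bar y\big).$$
  With controls $\kappa$ and $\bar q$, the term $\theta(x)\,(\bar t\theta)\,\bar y$ has the control of $T_{(\bar q,\emptyset)}$. Each of its registers is a polynomial $p(\bar z,\bar y)$, and the corresponding register of $T_\iota$ is $p(\bar z[\pi|U^c],\bar y[\mu])$. By Lemma 4.1, $\mathsf{app}_m$ evaluates $p$ at $\bar z[\pi]$ and $\mathsf{jet}_W(\bar b\theta)$. The result is $\mathsf{jet}_W((x\,\bar t\,\bar b)\theta)$. ∎

**Theorem 4.3 (Order Reduction).** *Given a constant-free program of order $\ell\ge1$ over $R[\varepsilon]$ and $d\ge1$, one can construct a program of order $\ell-1$ over $R$ whose result on $w$ has control $q_w$ and has registers containing $s!\,[\varepsilon^s]p_w$ for $1\le s\le d$.*

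*Proof.* Let $W_0$ have the single variable $e$, with an arbitrary control and with all markers assigned to $(e,j_0)$. Translate the terms of the program, sending $e$ to the corresponding generic argument. The translated state type has order at most $\ell-1$.

By Lemma 4.2 and induction on $w$, each old state component is related at $W_0$ to the new one. The new result therefore has control $q_w$ and contains $p_w(\eta_1+\dots+\eta_d)$. The coefficient of $\eta_{[s]}$ in this element is $s!\,[\varepsilon^s]p_w$. ∎

## 5. The Dichotomy

We first analyse tropical programs, which will compute degrees.

**Lemma 5.1 (Linear Pumping).** *Given a register program over $\mathbb T$ computing $G$, one can decide whether $G$ is bounded above. If it is, one can compute a bound. If it is not, then $\widehat G(n)\ge\gamma n$ for some $\gamma>0$ and all large $n$.*

*Proof.* By induction on the order $\ell$. Write the polynomials using $-\infty,0,1,\max$ and $+$. Give each element one of the statuses $-\infty$, zero, or positive. Reinterpret $+$ as
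$$
a\boxplus b=\begin{cases}1+\max(a,b)&\text{if }a,b>0,\\ a+b&\text{otherwise,}\end{cases}
$$
and leave the other symbols unchanged. Relate $v$ to $v'$ if they have the same status and, when finite, satisfy $v'\le v\le2^{v'}$. All symbols preserve this relation, since for positive integers $a',b'$,
$$1+\max(a',b')\le a'+b'\qquad\text{and}\qquad 2^{a'}+2^{b'}\le2^{1+\max(a',b')}.$$
Lemma 3.3 gives a program of order $\ell$ computing a function $G'$ related to $G$. It suffices to prove the statement for $G'$.

Once the statuses are fixed, each symbol is a maximum of terms of the form $c$ or $c+x$, where $c\in\mathbb N$ and $x$ is an argument. The empty maximum is $-\infty$.

*Case $\ell\ge1$.* Multiply each term of the form $c$ tropically by $\varepsilon$. The program becomes constant-free, and $[\varepsilon^1]p_w=G'(w)$. By Theorem 4.3 with $d=1$, the function $G'$ is computed at order $\ell-1$, and the i.h. applies.

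*Case $\ell=0$.* Each register of a node is a maximum of terms $c$ or $c+x$, with $x$ a register of a child. The output has the same form in the registers of the root. Compute the reachable controls, and fix a witness tree for each.

Build a finite weighted graph. Its vertices are the pairs $(q,j)$ such that $q$ is reachable and register $j$ has a finite status in $q$. There is an edge of weight $c$ from $(q,j)$ to $(q',j')$ if some letter, applied to children with reachable controls, produces $q$ and has the following property: its update of $j$ contains a term $c+x$, where $x$ is register $j'$ of a child with control $q'$. The *initial* vertices are those occurring in the output.

A walk of length $m$ and weight $s$ from an initial vertex yields an input $w$ with $|w|=O(m+1)$ and $G'(w)\ge s$. To build it, stack the corresponding letters, and use witness trees for the other children and for the last vertex. Conversely, following the maxima downwards shows that every finite value of $G'$ is at most the weight of such a walk plus a fixed constant.

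If a cycle of positive weight is reachable from an initial vertex, iterating it gives the linear lower bound. Otherwise the weights of these walks have a computable bound. ∎

We now expand positive numbers around $1$. By convention, the zero polynomial has degree $0$.

**Lemma 5.2 (Excess).** *Let $F$ be computed at order $\ell$ over $\mathbb N$. One can construct a constant-free program of order $\ell$ over $\mathbb N[\varepsilon]$ such that:*

1. *The control $q_w$ determines whether $F(w)=0$, and in that case $p_w=0$.*
2. *If $F(w)\ne0$, then $F(w)=1+p_w(1)\ge2^{\deg p_w}$.*
3. *The function $w\mapsto\deg p_w$ is computed by a register program over $\mathbb T$.*

*Proof.* Write the polynomials using $0,1,+,\times$, and use the statuses zero and nonzero. Represent $0$ by the status zero and the polynomial $0$. It is neutral for $+$ and absorbing for $\times$.

Represent $v>0$ by a polynomial $u$ without constant term such that $v=1+u(1)\ge2^{\deg u}$. The number $1$ is represented by $u=0$. On nonzero arguments, interpret
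$$
\text{sum by }\ u+u'+\varepsilon,\qquad\qquad\text{product by }\ u+u'+uu'.
$$
These represent $v+v'$ and $vv'$. Their degrees are $\max(\deg u,\deg u',1)$ and $\deg u+\deg u'$, so the inequality is preserved. Lemma 3.3 gives the first two items. The two formulas for degrees are tropical polynomials, so the same lemma gives the third. ∎

For instance, a product of $n$ factors $1+1$ is represented by $(1+\varepsilon)^n-1$, of degree $n$. A product of two sums of ones has degree at most $2$, however long the sums are. Iterating $x\mapsto x+x$ keeps the degree equal to $1$. In that case the exponential growth moves into the coefficients and is detected at a later stage.

A *weighted tree automaton* over $\mathbb N$ assigns a vector in $\mathbb N^m$ to each tree. Each letter acts by a multilinear map with coefficients in $\mathbb N$, and the output is a linear form with coefficients in $\mathbb N$.

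**Lemma 5.3 (Order Zero).** *Given a constant-free program of order $0$ over $\mathbb N[\varepsilon]$, an integer $d$ and a map $\chi:Q\to\mathbb N$, one can construct a weighted tree automaton computing*
$$w\mapsto\chi(q_w)+\sum_{s\le d}[\varepsilon^s]p_w.$$

*Proof.* Take one coordinate for each triple $(q,M,s)$, where $q$ is a control of the state, $s\le d$, and $M$ is a possibly empty monomial of degree at most $d$ in the state registers. On a tree whose state has control $q$, this coordinate is the coefficient of $\varepsilon^s$ in the value of $M$. On other trees it is $0$.

At a node whose children have given controls, $M$ expands as a sum of terms $c\,\varepsilon^iM_1\cdots M_r$, where $M_l$ is a monomial in the registers of child $l$. Registers have no constant term, so terms with some $\deg M_l>d$ do not contribute to the coefficients up to $\varepsilon^d$. The remaining contributions are multilinear in the coordinates of the children. The same expansion makes the output linear in the coordinates of the root. ∎

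For weighted automata we use the following known result. Its version for words goes back to [24].

**Theorem 5.4 (Gallot, Lhote and Nguyễn [15]).** *Let $H$ be computed by a weighted tree automaton over $\mathbb N$. Then $H$ is identically zero, or $\widehat H(n)=\Theta(n^k)$ for some $k\in\mathbb N$, or $\widehat H(n)=2^{\Theta(n)}$. One can decide which case holds and compute $k$.*

**Theorem 5.5 (Dichotomy).** *Let $F$ be computed by a register program over $\mathbb N$, of any order. Exactly one of the following holds, and one can decide which.*

1. *There is $\gamma>0$ such that $\widehat F(n)\ge2^{\gamma n}$ for all large $n$.*
2. *$F$ is identically zero, or $\widehat F(n)=\Theta(n^k)$ for some $k\in\mathbb N$.*

*In the second case one can compute $k$, an integer $c\ge1$, and a weighted tree automaton computing $c\cdot F$.*

*Proof.* By induction on the order $\ell$. Apply Lemma 5.2, and then apply Lemma 5.1 to $w\mapsto\deg p_w$. If the degree is unbounded, its worst case is at least linear. Since $F(w)\ge2^{\deg p_w}$ whenever $F(w)\neq 0$, the first case holds.

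Otherwise we obtain a bound $d\ge1$ on the degree. Let $\chi(q_w)$ be $0$ if $F(w)=0$, and $1$ otherwise. Then
$$
F(w)=\chi(q_w)+\sum_{s=1}^d[\varepsilon^s]p_w .
$$
If $\ell=0$, we conclude by Lemma 5.3 and Theorem 5.4. If $\ell\ge1$, write
$$
d!\,F(w)=d!\,\chi(q_w)+\sum_{s=1}^d\frac{d!}{s!}\,\big(s!\,[\varepsilon^s]p_w\big).
$$
By Theorem 4.3, followed by one more operation, $d!\,F$ is computed at order $\ell-1$ over $\mathbb N$. We conclude by the i.h. ∎

**Corollary 5.6 (Polynomial Time).** *Theorem 5.5 holds for the cost function of every Bang program, for every choice of weights. In particular, one can decide whether a Bang program runs in polynomially many steps and, if it does, compute the exact degree.*

*Proof.* By Lemma 3.2. ∎

## 6. Capturing Call-by-Name and Call-by-Value

Let $\ulcorner w\urcorner=\lambda\bar f.\,\tilde w$ be the Church encoding of $w$, where the body $\tilde w$ is obtained by reading each letter $a$ as the variable $f_a$. We consider head CBN and open CBV reduction with explicit substitutions, as defined in [8, Sec. 4]. We use three facts about the embeddings given there, the last of which is read off from the proof of their simulation lemma.

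- Both embeddings send normal forms to weak normal forms.
- A CBN step is simulated by exactly one weak step.
- A CBV step is simulated by exactly one $\mathtt{dB}$ or $\mathtt{s!}$ step, together with some $\mathtt{d!}$ steps.

**Theorem 6.1.** *Let $P$ be a simply typed $\lambda$-term whose argument has the type of Church encodings over some simple type. Theorem 5.5 holds for the number of CBN steps from $P\ulcorner w\urcorner$ to normal form, and for the number of CBV steps.*

*Proof.* Both embeddings preserve typability. For CBN, translate $\sigma\to\tau$ as ${!\sigma^{\mathtt n}}\to\tau^{\mathtt n}$. For CBV, translate it as ${!\sigma^{\mathtt v}}\to{!\tau^{\mathtt v}}$, so that the image of a term of type $\sigma$ has type $!\sigma^{\mathtt v}$.

In both cases the images of the terms $P\ulcorner w\urcorner$ are the instances of a Bang program. For CBN, take $E_a=f_a\,!z_1\cdots{!z_r}$. For CBV, take $E_a={!f_a}$ at rank $0$ and $E_a=\mathrm{der}(\cdots\mathrm{der}(f_a\,z_1)\,z_2\cdots)\,z_r$ at positive rank.

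By the three facts and Proposition 2.3, the numbers of CBN and CBV steps are the costs for the weights $(1,1,1)$ and $(1,1,0)$, respectively. Corollary 5.6 applies. ∎

A *higher-order tree transducer* is given by terms $f_a$ and $\mathsf{out}$ as in Definition 3.1, whose constants are the constructors of an output alphabet. Total deterministic macro tree transducers are the case of order $1$. The class is closed under composition: substitute the state type of the second transducer for $o$ in the first.

**Corollary 6.2.** *Theorem 5.5 holds for the output size of every higher-order tree transducer. In particular, polynomial size increase is decidable for compositions of total deterministic macro tree transducers, and its degree is computable.*

*Proof.* Interpret each output constructor as $1$ plus the sum of its arguments. ∎

## 7. Comparing Exact Costs

**Corollary 7.1.** *Given two Bang programs over the same alphabet, at least one of which has polynomial cost, one can decide whether they have the same cost on every input.*

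*Proof.* Apply Corollary 5.6 to both. If only one is polynomial, their costs differ. If both are, their cost functions are computed by weighted tree automata over $\mathbb Q$, whose equivalence is decidable [20]. ∎

The hypothesis of polynomial cost cannot be removed.

**Theorem 7.2.** *It is undecidable whether two simply typed $\lambda$-terms take the same number of CBN steps on every Church-encoded word. Equality of cost functions is therefore undecidable for Bang programs.*

*Proof.* By the negative solution of Hilbert's tenth problem, it is undecidable whether $H\in\mathbb Z[x_1,\dots,x_m]$ has a zero in $\mathbb N^m$. Write $H^2=p-q$, where $p$ and $q$ have natural coefficients. For fixed $\bar x$, start from $(a,b,i)=(1,0,0)$ and apply $p(\bar x)$ times the map
$$(a,b,i)\mapsto(aq+bi,\ ai+bq,\ i+1),\qquad\text{where } q=q(\bar x).$$
Each application multiplies $a-b$ by $q-i$. The final values $\mathsf A$ and $\mathsf B$ of $a$ and $b$ thus satisfy
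$$\mathsf A-\mathsf B=\prod_{0\le i<p(\bar x)}(q(\bar x)-i).$$
Hence $\mathsf A=\mathsf B$ iff $q(\bar x)<p(\bar x)$, that is, iff $H(\bar x)\ne0$.

This computation is simply typable. Put
$$\mathsf{Nat}[\sigma]=(\sigma\to\sigma)\to\sigma\to\sigma,\qquad \mathsf{Nat}=\mathsf{Nat}[o],\qquad \theta=\mathsf{Nat}\to\mathsf{Nat}\to\mathsf{Nat}\to o.$$
Addition and multiplication are definable at every type $\mathsf{Nat}[\sigma]$. From a word over $m$ letters, Church-encoded over $\theta$, we can define the letter counts $\bar x$, and hence numerals $p,q:\mathsf{Nat}[\theta]$. The same number $q$ is represented at type $\mathsf{Nat}$ by
$$q'=\lambda fz.\ q\,(\lambda kabi.\,f(k\,a\,b\,i))\,(\lambda abi.\,z)\,0\,0\,0.$$
Now put
$$
\begin{aligned}
\mathsf{step}&=\lambda kabi.\ k\,(aq'+bi)\,(ai+bq')\,(i+1),\\
M_{\mathsf A}(g,z)&=p\ \mathsf{step}\ (\lambda abi.\,a\,g\,z)\ 1\ 0\ 0,\\
M_{\mathsf B}(g,z)&=p\ \mathsf{step}\ (\lambda abi.\,b\,g\,z)\ 1\ 0\ 0.
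\end{aligned}
$$
Abstracting the input word in $M_{\mathsf A}(g,M_{\mathsf B}(h,z))$ gives a term $P$ such that $P\ulcorner w\urcorner$ has $\beta$-normal form $g^{\mathsf A}(h^{\mathsf B}z)$. Let $N$ be the total number of CBN steps needed to expose its successive head variables.

Let $I=\lambda y.y$ and $I'=\lambda y.I\,y$. They return their argument in $2$ and $4$ CBN steps, respectively. CBN reduction is stable under substitution. So substituting $(I',I)$ for $(g,h)$ in $P$ gives a program of cost $N+4\mathsf A+2\mathsf B$, while substituting $(I,I')$ gives one of cost $N+2\mathsf A+4\mathsf B$. These costs agree on all words iff $H$ has no zero. ∎

**Remark 7.3.** The same terms show that equivalence of higher-order recursion schemes is undecidable. Let $\mathsf{br}$, $g$ and $z$ be terminals of ranks $2$, $1$ and $0$. Start from $G_1\,0$, with rules
$$G_i\,x_1\cdots x_i=\mathsf{br}\ \big(G_i\,x_1\cdots x_{i-1}\,(x_i+1)\big)\ \big(G_{i+1}\,x_1\cdots x_i\,0\big)\qquad(1\le i\le m).$$
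Define $G_{m+1}\,x_1\cdots x_m\,y$ as $M_{\mathsf A}(g,z)$ in one scheme and as $M_{\mathsf B}(g,z)$ in the other. The two schemes generate the same tree iff $H$ has no zero. The argument is short once the idea of [6] is available, and no priority is claimed for it.

## 8. Conclusion

For simply typed programs, the exact measures of the Bang calculus lead to a complete static analysis of polynomial time. The procedure recognises every polynomial program, finds its exponent, and describes its exact cost by a finite automaton. One proof covers CBN, CBV and the output size of transducers. No elementary procedure can do this, because a closed Boolean term can select between a linear and an exponential program, and evaluating such terms is non-elementary [22].

The theorem does not classify the growth rates beyond polynomial ones. It remains to determine whether each lies at a definite, computable height in the hierarchy of iterated exponentials. Programs with general recursion and the cost of reduction under $!$ are also not treated here.
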